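\documentclass[11pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Nor}{\mathrm{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tail}{\overline{\Phi}}
\newcommand{\lo}{\underline{\eta}}
\newcommand{\up}{\overline{\eta}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Empirical Likelihood Calibration of Exponentially Many Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
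\maketitle

\begin{abstract}
We study how many hypotheses can be tested at once with accurate p-values when each test uses $n$ observations from an unknown distribution. For $k$ tests, normal calibration of the $t$-statistic is accurate if $\log k=o(n^{1/3})$, and bootstrap calibration is accurate if $\log k=o(n^{1/2})$. We determine the limit that applies across calibration methods. With $q\ge3$ bounded moments, it is $\log k=o(n^{1-2/q})$. This range is attained by optimizing the parameter over an empirical likelihood ambiguity set with the ordinary chi-square radius, which requires no resampling and no knowledge of $q$. The result follows from a Cram\'er-type theorem for the empirical likelihood confidence limits of a smooth function of several means. For sub-Gaussian data the range extends to $\log k\le cn/\log n$, and for bounded data to $\log k=o(n)$. Conversely, beyond the range $o(n^{1-2/q})$, no test that rejects only for a large sample mean can be accurately calibrated over the moment class.
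\end{abstract}

\section{Introduction}\label{sec:intro}

Genomic screens, correlation networks and models with many moment inequalities all lead to a number of tests, $k$, that far exceeds the sample size, $n$. Multiple testing procedures then compare p-values with thresholds of order $1/k$. The data distribution is unknown, so the p-values are approximations. The stated error rates are accurate when these approximations have small \emph{relative} error at a distance of about $\sqrt{2\log k}$ standard errors from the null value. A central limit theorem says nothing about this region.

\citet{FHY} asked to how many simultaneous tests the usual calibrations can be applied. They found the range $\log k=o(n^{1/3})$ for normal or Student calibration, and $\log k=o(n^{1/2})$ for the bootstrap. \citet{LS} obtained the same two ranges for the false discovery rate, and showed that normal calibration can fail once $\log k$ is of order $n^{1/3}$. These results concern particular methods, and they leave the general question open. Can any method go beyond $n^{1/2}$, and where does accurate calibration become impossible?

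We answer both questions. Our method comes from \citet{GMS}, who compare a fixed number of simulated systems at a fixed confidence level. They reweight several independent samples within one empirical likelihood (EL) ambiguity set, take the worst case of each comparison over the set, and analyze it through the influence function at the true distributions. We show that this construction stays accurate at exponentially small error levels, as far into the tail as the moments of the data permit.

The usual analysis does not reach these levels. At $z$ standard errors, a confidence limit must be located to within $o(1/(z\sqrt n))$, whereas the worst linearization error over the ambiguity set is of order $z^2/n$. Comparing the two gives only $z=o(n^{1/6})$, the range of the $t$-test. We instead expand around weights that undo a linear tilt of the true distributions. On the rare samples that produce an error, these weights bring the data back to within $O(n^{-1/2})$ of the truth, where the linearization error is of order $1/n$. The leading term of the expansion is an exact log likelihood ratio, so no skewness or higher cumulant needs to be corrected.

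\subsection{Literature Review}

Three lines of research are close to this work.

\paragraph{Calibration of many tests}
With three moments, the tail of the $t$-statistic is asymptotic to the normal tail for $z=o(n^{1/6})$ \citep{JSW}. Beyond that range a factor depending on the skewness appears; see \citet{GSS} for refined results. The bootstrap removes this factor and reaches $z=o(n^{1/4})$ \citep{FHY,DHJ}. \citet{LS} obtain the corresponding range $\log k=o(n^{1/2})$ for sub-Gaussian data, and with six moments for a regularized bootstrap. \citet{SZ} and \citet{CSZ} treat Studentized nonlinear and two-sample statistics. We know of no earlier nonparametric calibration that is proved to have vanishing relative error, under moment conditions alone, beyond $z=o(n^{1/4})$.

\paragraph{Empirical likelihood}
The fixed-level theory is presented by \citet{Owen}, and its connection with optimization over ambiguity sets is developed by \citet{LQ} and \citet{DGN}. \citet{Kit} studies large deviations on the logarithmic scale, and \citet{CTW} use marginal EL ratios for feature screening. The closest precursor of our argument is due to \citet{Myk95,Myk99}. He observed that the dual of the EL problem for a mean behaves like a parametric likelihood, and related the Bartlett identities to the large deviation accuracy of the signed root. Our tilt is his dual likelihood, and we evaluate its tail by Cram\'er's change of measure. We add a uniform bound under finitely many moments, valid for nonlinear functions of several samples and without smoothness of the data distribution, together with a converse.

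\paragraph{Finite-sample tests}
For nonnegative or bounded data, recent work gives tests and intervals for a mean that are valid at every sample size \citep{VT,Ming,ZD}. These methods use a known bound on the support and bound the error probability from above. We allow unbounded data and determine the error probability up to a factor $1+o(1)$.

\subsection{Contribution Summary}

We make three contributions.
\textbf{(i)}~We prove that an EL confidence limit at $z$ standard errors fails with the nominal probability up to a relative error $O(z/\sqrt n+z^q/n^{q/2-1})$ (Theorem~\ref{thm:cramer}).
\textbf{(ii)}~We deduce familywise error and false discovery rate guarantees for $\log k=o(n^{1-2/q})$, with wider ranges for light tails (Theorem~\ref{thm:multiple}). Four moments suffice for the bootstrap range, and every $q>4$ goes beyond it.
\textbf{(iii)}~We prove that the range $o(n^{1-2/q})$ cannot be enlarged by any test whose rejections require a large sample mean (Theorem~\ref{thm:converse}).

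\subsection{Paper Outline}

Section~\ref{sec:problem} states the calibration problem. Section~\ref{sec:set} introduces the ambiguity set and the tilt, and Section~\ref{sec:linear} approximates the confidence limit. Section~\ref{sec:tail} derives its error probability, which Section~\ref{sec:alg} applies to multiple testing. Section~\ref{sec:converse} gives the converse, Section~\ref{sec:examples} contains examples, and Section~\ref{sec:conclusion} concludes. The proofs are in the appendices.

\section{Problem Description}\label{sec:problem}

We first describe a single hypothesis. There are $m$ independent data sources. Source $p\in[m]\triangleq\{1,\dots,m\}$ provides i.i.d.\ observations $X_{p1},\dots,X_{pn_p}$ with mean $\mu_p$ in a real separable Hilbert space $\cH_p$, for instance a Euclidean space. We regard each $\cH_p$ as a subspace of the orthogonal sum $\cH\triangleq\cH_1\oplus\dots\oplus\cH_m$, so that $\mu\triangleq\sum_p\mu_p$ lists all the means. The parameter of interest is $\eta\triangleq g(\mu)$ for a known Borel function $g\colon\cH\to\mathbb{R}$. Let $n\triangleq\min_pn_p$, and fix a constant $B\ge2$.

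\begin{assumption}\label{as:data}
For each $p\in[m]$, $n_p\le Bn$ and $\E\norm{X_{p1}-\mu_p}^3\le B$.
\end{assumption}

\begin{assumption}\label{as:smooth}
There is $a\in\cH$ with $\norm a\le B$ such that
\[
|g(\mu+v)-g(\mu)-\ip av|\le B\norm v^2\quad\text{whenever }\norm v\le1/B.
\]
Moreover, $\sigma_n^2\triangleq\sum_p(n/n_p)\Var\ip a{X_{p1}}\ge1/B$.
\end{assumption}

Here $x\mapsto\ip a{x-\mu_p}$ is the influence function for source $p$, and $\sigma_n/\sqrt n$ is the asymptotic standard error of the plug-in estimator. Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ are positive, depend only on $m$ and $B$, and may change between occurrences. We write $\tail$ for the standard normal upper tail. A sum without indices runs over all $p\in[m]$ and $j\in[n_p]$.

Now consider $k=k_n$ hypotheses $\eta_i=\eta_i^0$, each with its own function and distributions, and with p-values $\pi_1,\dots,\pi_k$. Let $I_0$ index the true hypotheses, let $k_0\triangleq|I_0|$, and fix $\alpha\in(0,1)$. Our goal is to construct p-values such that
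\begin{equation}\label{eq:goal}
\beta_n\triangleq\max_{i\in I_0}\ \sup_{\alpha/k\le x\le\alpha}\left|\frac{\Pr\{\pi_i\le x\}}{x}-1\right|\to0 .
\end{equation}
The false discovery proportion (FDP) is the fraction of rejections that are false, taken to be zero if there are no rejections. Its expectation is the false discovery rate (FDR). The procedure of \citet{BH}, abbreviated BH, rejects the $R$ smallest p-values, where $R$ is the largest $r$ such that at least $r$ p-values are at most $\alpha r/k$. The following lemma records the standard consequences of~\eqref{eq:goal}.

\begin{lemma}[Error rates]\label{lem:rates}
Suppose that \eqref{eq:goal} holds.
\begin{enumerate}
\item[(i)] Under any dependence, the Bonferroni and Holm procedures have familywise error rate at most $(1+\beta_n)\alpha$.
\item[(ii)] If the p-values are independent, then BH satisfies $|\mathrm{FDR}-\alpha k_0/k|\le\beta_n\alpha k_0/k$.
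\item[(iii)] Suppose that each null p-value is pairwise independent of all but $d_n\ge1$ of the null p-values, itself included, and that $\Pr\{R\ge\rho_n\}\to1$ with $\rho_n/d_n\to\infty$. Then BH satisfies $\mathrm{FDP}-\alpha k_0/k\to0$ in probability.
\end{enumerate}
\end{lemma}

We establish \eqref{eq:goal} in three steps. (i)~For truncated data, we express the linearized parameter over the ambiguity set through a log likelihood ratio. (ii)~We show that the worst case over the set equals this ratio up to a quadratic remainder. (iii)~We compute the tail probability and restore the large observations.

\section{Ambiguity Set and a Likelihood Identity}\label{sec:set}

Call $w=(w_{pj})$ a \emph{weight vector} if $w_{pj}>0$ and $\sum_jw_{pj}=1$ for each $p$. For $z>0$, define
\[
L(w)\triangleq-\sum\log(n_pw_{pj}),\qquad \cU(z)\triangleq\{\text{weight vectors }w\colon L(w)\le z^2/2\}.
\]
This is the ambiguity set of \citet{LQ} and \citet{GMS}, with $z^2$ as the chi-square quantile. It yields the confidence limits
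\begin{equation}\label{eq:limits}
\lo(z)\triangleq\inf_{w\in\cU(z)}g\Big(\sum w_{pj}X_{pj}\Big),\qquad
\up(z)\triangleq\sup_{w\in\cU(z)}g\Big(\sum w_{pj}X_{pj}\Big).
\end{equation}
We work on a complete probability space, so both are measurable. Replacing $g$ by $-g$ exchanges their roles, and we study $\lo(z)$.

Let $\eps\triangleq z/\sqrt n$ and $\tau\triangleq1/(16B^2)$. We begin with an array $(Y_{pj})$ that will later be a truncated and centered version of the data.

\begin{assumption}\label{as:array}
The $Y_{pj}\in\cH_p$ are independent, centered, and identically distributed within each source. They satisfy
\[
\eps\norm{Y_{pj}}\le2\tau,\qquad \E\norm{Y_{pj}}^3\le16B,\qquad
\sigma^2\triangleq\sum\nolimits_p(n/n_p)\E\ip a{Y_{p1}}^2\ge1/(2B).
\]
In addition, $n_p\le Bn$, $\norm a\le B$, $z\ge1/(2B)$, and $\eps$ is at most a sufficiently small constant depending on $m$ and $B$.
\end{assumption}

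For $\lambda>0$, let $u_{pj}\triangleq\lambda\ip a{Y_{pj}}/n_p$ be the rescaled influence function. We choose $\lambda$ as follows.

\begin{lemma}\label{lem:tilt}
Under Assumption~\ref{as:array}, there is a deterministic $\lambda=(1+O(\eps))z\sqrt n/\sigma$ such that $|u_{pj}|\le1/4$ and
\[
\sum\E[(1+u_{pj})\log(1+u_{pj})]=z^2/2,\qquad \sum\E u_{pj}^2=(1+O(\eps))z^2,\qquad \sum\E|u_{pj}|^3\le C\eps z^2 .
\]
\end{lemma}

Since $\E u_{pj}=0$, the density $\prod(1+u_{pj})$ defines a probability measure $\Q$, under which the $Y_{pj}$ remain independent. Define
\[
T\triangleq\sum\log(1+u_{pj})-\frac{z^2}2,\qquad
w^0_{pj}\triangleq\frac1{n_p(1+u_{pj})},\qquad
v(w)\triangleq\sum w_{pj}Y_{pj}.
\]
Thus $T$ is the log likelihood ratio, centered under $\Q$. The numbers $w^0_{pj}$ are the importance weights that lead from $\Q$ back to the true law. They need not sum to one, and they are used only in the analysis. Let $\psi(y)\triangleq y-\log(1+y)\ge0$ and $D(w)\triangleq\sum\psi(w_{pj}/w^0_{pj}-1)$.

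\begin{lemma}\label{lem:identity}
Every weight vector $w$ satisfies
\begin{equation}\label{eq:identity}
\lambda\ip a{v(w)}=\sum\big(w_{pj}/w^0_{pj}-1\big)=T+\big(z^2/2-L(w)\big)+D(w).
\end{equation}
\end{lemma}

On $\cU(z)$, the last two terms in \eqref{eq:identity} are nonnegative. Hence $T$ is a lower bound for the rescaled linear model over the whole ambiguity set.

\section{Linear Approximation of the Confidence Limit}\label{sec:linear}

We next show that this bound is nearly attained, and that the curvature of $g$ changes it little. Let $f_\pm(v)\triangleq\ip av\pm2B\norm v^2$. Assumption~\ref{as:smooth} and the inequality $\norm{v+v'}^2\le2\norm v^2+2\norm{v'}^2$ give
\begin{equation}\label{eq:sandwich}
f_-(v)-2B\norm{v'}\le g(\mu+v+v')-\eta\le f_+(v)+2B\norm{v'}
\quad\text{if }\norm v,\norm{v'}\le\frac1{2B}.
\end{equation}
The vector $v'$ will account for truncation. With $h(u)\triangleq\log(1+u)-u/(1+u)$, define
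\[
H\triangleq\sum h(u_{pj})-\frac{z^2}2,\qquad V\triangleq v(w^0),\qquad
\xi\triangleq\frac{H^2}{z^2}+\eps n\norm V^2,
\]
and consider the event
\[
\cG\triangleq\Big\{\xi\le10^{-4}z^2,\ \ \sum\norm{Y_{pj}}^2\le n+\sum\E\norm{Y_{pj}}^2\Big\}.
\]

\begin{proposition}\label{prop:expansion}
Under Assumption~\ref{as:array}, there is $C_0=C_0(m,B)$ such that the following hold on $\cG$.
\begin{enumerate}
\item[(i)] Every $w\in\cU(z)$ satisfies $\norm{v(w)}\le1/(2B)$ and $\lambda f_-(v(w))\ge T-C_0\xi$.
\item[(ii)] Some $w\in\cU(z)$ with $\max_{p,j}n_pw_{pj}\le2$ satisfies $\lambda f_+(v(w))\le T+C_0\xi$.
\end{enumerate}
\end{proposition}

Apart from truncation, Proposition~\ref{prop:expansion} says that $\lambda(\lo(z)-\eta)=T+O(\xi)$. Both $H$ and $V$ are centered under $\Q$, and $\E_\Q\xi=O(\eps)$. The remainder is therefore small under $\Q$ whenever $z=o(\sqrt n)$.

\section{Tail Probability Derivation}\label{sec:tail}

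By the preceding section, the lower limit exceeds $\eta$ essentially when $T>0$. The next result evaluates the probability of this event and bounds the effect of the remainder.

\begin{proposition}\label{prop:tail}
Under Assumption~\ref{as:array}, for every $x\ge0$,
\begin{align}
\Pr(\cG^c)&\le C\eps\,\tail(z),\label{eq:bad}\\
\Pr\{T>0\}&=(1+O(\eps))\,\tail(z),\label{eq:main}\\
\Pr\big(\cG\cap\{|T|\le x+C_0\xi\}\big)&\le C(x+\eps)e^x\,\tail(z).\label{eq:strip}
\end{align}
\end{proposition}

We now return to the original data. The observations that truncation removes are measured by
\[
\delta_n(z)\triangleq z^2\sum\nolimits_p\E\Big[\norm{X_{p1}-\mu_p}^2\,\mathbf 1\big\{\norm{X_{p1}-\mu_p}>\tau\sqrt n/z\big\}\Big].
\]
The probability that such an observation occurs may be far larger than $\tail(z)$, so a union bound does not suffice. We use the fact that the ambiguity set can downweight an observation at a cost that is only logarithmic in its size.

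\begin{theorem}\label{thm:cramer}
There are $c,C>0$, depending only on $m$ and $B$, such that under Assumptions~\ref{as:data} and~\ref{as:smooth},
\[
\left|\frac{\Pr\{\lo(z)>\eta\}}{\tail(z)}-1\right|\le C\Big(\frac z{\sqrt n}+\delta_n(z)\Big)
\]
whenever $z\ge1/B$ and $z/\sqrt n+\delta_n(z)\le c$. The same bound holds for $\Pr\{\up(z)<\eta\}$.
\end{theorem}

If $\E\norm{X_{p1}-\mu_p}^q\le B$ for all $p$, then Markov's inequality gives
\begin{equation}\label{eq:delta}
\delta_n(z)\le mB\tau^{2-q}\,z^q/n^{q/2-1},
\end{equation}
and the relative error vanishes for $z=o(n^{1/2-1/q})$. For the $t$-statistic, skewness contributes a term of order $z^3/\sqrt n$ however many moments exist. In Theorem~\ref{thm:cramer}, the corresponding term is $z/\sqrt n$. This accuracy costs nothing in first-order length. Let $\widehat\eta\triangleq g(\sum X_{pj}/n_p)$.

\begin{proposition}\label{prop:width}
Under Assumptions~\ref{as:data} and~\ref{as:smooth}, if $z_n\ge1/B$ and $z_n/\sqrt n+\delta_n(z_n)\to0$, then both $\widehat\eta-\lo(z_n)$ and $\up(z_n)-\widehat\eta$ equal $(1+o_p(1))z_n\sigma_n/\sqrt n$.
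\end{proposition}

\section{EL Calibration Algorithm}\label{sec:alg}

Algorithm~\ref{alg:el} inverts the confidence limits to obtain p-values.

\begin{algorithm}[ht]
\small
\caption{EL calibration of $k$ tests}\label{alg:el}
\begin{algorithmic}[1]
\For{each $i\in[k]$}
\State Form the limits $\lo_i(z)$ and $\up_i(z)$ in \eqref{eq:limits} from the data for hypothesis $i$.
\State Let $r_i=\sup\{z>0\colon\eta_i^0\notin[\lo_i(z),\up_i(z)]\}$, where $\sup\emptyset=0$, and let $\pi_i=2\tail(r_i)$.
\EndFor
\State \Return the rejections of the Bonferroni, Holm or BH procedure applied to $\pi_1,\dots,\pi_k$.
\end{algorithmic}
\end{algorithm}

For continuous $g$, the number $r_i^2$ is the usual profile EL statistic, that is, the minimum of $2L(w)$ over the weight vectors that satisfy the hypothesis. For linear $g$, this is a convex program. The algorithm does not use $B$, $q$ or any truncation level.

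\begin{theorem}\label{thm:multiple}
Suppose that every true hypothesis satisfies Assumptions~\ref{as:data} and~\ref{as:smooth} with the same $m$ and $B$. Suppose also that one of the following holds for all their sources as $n\to\infty$:
\begin{enumerate}
\item[(a)] $\E\norm{X_{p1}-\mu_p}^q\le B$ for a fixed $q\ge3$, and $\log k=o(n^{1-2/q})$;
\item[(b)] $\E\exp\{(\norm{X_{p1}-\mu_p}/B)^\nu\}\le2$ for a fixed $\nu\in(0,2]$, and $\log k\le c_1n/(\log n)^{2/\nu}$ for a sufficiently small $c_1=c_1(m,B,\nu,\alpha)>0$;
\item[(c)] $\norm{X_{p1}-\mu_p}\le B$ almost surely, and $\log k=o(n)$.
\end{enumerate}
Then the p-values of Algorithm~\ref{alg:el} satisfy \eqref{eq:goal}, and Lemma~\ref{lem:rates} applies to them.
\end{theorem}

\section{Optimality of the Range}\label{sec:converse}

For the converse, it suffices to consider a one-sided test that a real mean is zero. Fix $q\ge3$ and $B>\E|\Nor(0,1)|^q$. Let $\cP_q$ be the class of laws with mean zero, variance at least $1/2$, and $q$th absolute moment at most $B$. A test is a function $\phi_n(X_1,\dots,X_n)\in[0,1]$, so randomization is allowed. Its nominal level is $\tail(z_n)$, where $z_n\to\infty$. This is the Bonferroni level for $k_n\triangleq\lfloor\alpha/\tail(z_n)\rfloor$ tests, and $\log k_n\sim z_n^2/2$. We call $(\phi_n)$ \emph{calibrated} on $\cP_q$ if
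\[
\sup\nolimits_{F\in\cP_q}\big|\E_F\phi_n/\tail(z_n)-1\big|\to0 .
\]

A coin toss that ignores the data is calibrated, so a converse needs some restriction. Let $\E_0$ denote expectation for standard normal data, and let $\overline X$ be the sample mean. We call $(\phi_n)$ \emph{evidence-based} if, for some $\kappa>0$,
\begin{equation}\label{eq:evidence}
\E_0\big[\phi_n\mathbf 1\{\sqrt n\,\overline X<\kappa z_n\}\big]=o(\tail(z_n)).
\end{equation}
This condition concerns normal data only, and $\kappa$ may be arbitrarily small. For $z_n=o(\sqrt n)$, it holds for every test that compares the $t$-statistic with a critical value of at least a fixed fraction of $z_n$, however that value is computed from the data. The reason is that the standard deviation of a standard normal sample falls below $1/2$ with probability exponentially small in $n$.

\begin{theorem}\label{thm:converse}
Let $z_n\to\infty$.
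\begin{enumerate}
\item[(i)] An evidence-based sequence of tests that is calibrated on $\cP_q$ exists if and only if $\log k_n=o(n^{1-2/q})$. In that case, $\mathbf 1\{\lo(z_n)>0\}$ is such a sequence.
\item[(ii)] Let $(\phi_n)$ be evidence-based with $\E_0\phi_n\sim\tail(z_n)$. If $\log k_n/n^{1-2/q}\to\infty$, then there are $F_n\in\cP_q$ with $\E_{F_n}\phi_n/\tail(z_n)\to\infty$. For $k_n$ independent tests under $F_n$, the familywise error rate tends to one.
\item[(iii)] Replace the moment bound in $\cP_q$ by $\E\exp\{(|X|/B)^\nu\}\le2$, where $\nu\in(0,2]$ and the standard normal law satisfies this bound strictly. Then the conclusion of (ii) holds if $\log k_n\cdot(\log n)^{2/\nu}/n\to\infty$.
\end{enumerate}
\end{theorem}

The obstruction is an atom of mass of order $1/n$ at a distance of order $\sqrt n/z_n$. With probability bounded away from zero it is absent from the sample, and its absence multiplies the rejection probability by a constant factor. Theorem~\ref{thm:converse} concerns accurate calibration and does not rule out conservative tests.

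\section{Examples}\label{sec:examples}

\subsection{Means and differences of means}

Take $g(x)=x$ with $m=1$, or $g(x_1,x_2)=x_1-x_2$ with $m=2$. The two populations may have different variances and shapes, and lattice distributions are allowed. Table~\ref{tab:ranges} compares the ranges. By Theorem~\ref{thm:converse}, the first three entries in its last column are exact, and the fourth has the optimal order.

\begin{table}[ht]
\centering
\caption{Ranges of $\log k$ for accurate calibration of tests for a mean. The middle column is from \citet{JSW}, \citet{FHY} and \citet{LS}.}\label{tab:ranges}
\begin{tabular}{|l|c|c|}
\hline
Condition & Normal or bootstrap calibration & Theorem~\ref{thm:multiple}\\\hline
$3$ moments & $o(n^{1/3})$ & $o(n^{1/3})$\\
$6$ moments & $o(n^{1/2})$ & $o(n^{2/3})$\\
$q>6$ moments & $o(n^{1/2})$ & $o(n^{1-2/q})$\\
Sub-Gaussian & $o(n^{1/2})$ & $\le c_1n/\log n$\\
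Bounded & $o(n^{1/2})$ & $o(n)$\\\hline
\end{tabular}
\end{table}

\subsection{Correlations}

The correlation of a pair $(W_1,W_2)$ is a smooth function of the mean of $(W_1,W_2,W_1^2,W_2^2,W_1W_2)$. Suppose that the two variances and the variance of the influence function are bounded away from zero. If $W_1$ and $W_2$ have $r\ge6$ bounded moments, then Theorem~\ref{thm:multiple}(a) applies with $q=r/2$ and gives $\log k=o(n^{1-4/r})$. If they are uniformly sub-Gaussian, then part (b) applies with $\nu=1$.

\subsection{Many moment inequalities}

To test that $\eta_i\le0$ for all $i\in[k]$, reject if $\lo_i(z)>0$ for some $i$, where $\tail(z)=\alpha/k$ and $\alpha<1/2$. Suppose that every coordinate satisfies Assumptions~\ref{as:data} and~\ref{as:smooth} and has $q$ bounded moments. By Theorem~\ref{thm:cramer}, \eqref{eq:delta} and a union bound, the size is at most $\alpha+o(1)$ under any dependence between the coordinates if $\log k=o(n^{1-2/q})$. The corresponding guarantee for the self-normalized test of \citet{CCK} requires $\log k=o(n^{1/3})$.

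\section{Conclusion}\label{sec:conclusion}

With $q\ge3$ bounded moments, evidence-based tests can be accurately calibrated at level $\alpha/k$ exactly when $\log k=o(n^{1-2/q})$. Optimizing over an EL ambiguity set attains this range for every $q$ at once, also for smooth functions of several means, and its intervals have the usual first-order length.

Some questions remain. We have not optimized the constants, and we make no claim about performance in small samples. Under strong dependence between the tests, the Bonferroni radius can be conservative, and the range in which a smaller radius gives exact simultaneous coverage is not determined here. Finally, Assumption~\ref{as:smooth} does not cover quantiles or general $U$-statistics, which would need a different bound on the linearization error.

\appendix

\section{Proof for Section~\ref{sec:problem}}

\begin{proof}[Proof of Lemma~\ref{lem:rates}]
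We may assume $k_0\ge1$.

(i) Either procedure makes a false rejection only if $\min_{i\in I_0}\pi_i\le\alpha/k_0$. A union bound gives the claim.

(ii) Let $R_i\in[k]$ be the number of BH rejections when $\pi_i$ is replaced by zero. Hypothesis $i$ is rejected if and only if $\pi_i\le\alpha R_i/k$, and in that case $R=R_i$. Hence
\[
\mathrm{FDR}=\sum\nolimits_{i\in I_0}\E\big[\mathbf 1\{\pi_i\le\alpha R_i/k\}/R_i\big].
\]
Since $R_i$ is independent of $\pi_i$, each term lies between $(1-\beta_n)\alpha/k$ and $(1+\beta_n)\alpha/k$.

(iii) Let $N_0(x)$ count the null p-values that are at most $x$, and let $x_0\triangleq\alpha\rho_n/k$. For large $n$ and $x\in[x_0,\alpha]$, we have $|\E N_0(x)-k_0x|\le\beta_nkx$ and $\Var N_0(x)\le2d_nkx$. Fix $\theta\in(0,1)$ and consider the finite grid of points $\min\{\alpha,(1+\theta)^lx_0\}$, $l\ge0$. By Chebyshev's inequality and a geometric sum, $|N_0(x)-\E N_0(x)|\le\theta kx$ holds at all grid points, except with probability at most $C_{\theta,\alpha}d_n/\rho_n\to0$. Since $N_0$ is monotone and $\theta$ is arbitrary,
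\[
\sup\nolimits_{x_0\le x\le\alpha}|N_0(x)/(kx)-k_0/k|\to0\quad\text{in probability}.
\]
On $\{R\ge\rho_n\}$, we have $\mathrm{FDP}=\alpha N_0(x)/(kx)$ at $x=\alpha R/k\in[x_0,\alpha]$.
\end{proof}

\section{Proofs for Section~\ref{sec:set}}

We repeatedly use $n\eps^2=z^2$ and $n\eps=z\sqrt n$.

\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
Let $0\le\lambda\le2z\sqrt n/\sigma$. Since $1/\sigma\le\sqrt{2B}\le B$,
\begin{equation}\label{eq:ubound}
|u_{pj}|\le2B^2\eps\norm{Y_{pj}}\le4B^2\tau=1/4 .
\end{equation}
Thus $\sum\E|u_{pj}|^3\le Cn\eps^3=C\eps z^2$, while $\sum\E u_{pj}^2=\lambda^2\sigma^2/n$. For $|u|\le1/4$, we have $|(1+u)\log(1+u)-u-u^2/2|\le|u|^3$. Therefore
\[
\sum\E[(1+u_{pj})\log(1+u_{pj})]=\lambda^2\sigma^2/(2n)+O(\eps z^2).
\]
The left side is continuous in $\lambda$ and vanishes at zero. For small $\eps$, it exceeds $z^2/2$ at $\lambda=2z\sqrt n/\sigma$. So it equals $z^2/2$ at some intermediate $\lambda$, and there $\lambda^2\sigma^2/n=(1+O(\eps))z^2$.
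\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
Let $y_{pj}\triangleq w_{pj}/w^0_{pj}-1=n_pw_{pj}(1+u_{pj})-1$. The weights of each source sum to one, so $\sum y_{pj}=\sum n_pw_{pj}u_{pj}=\lambda\ip a{v(w)}$. Moreover, $\sum\log(1+y_{pj})=-L(w)+T+z^2/2$. Adding $D(w)=\sum y_{pj}-\sum\log(1+y_{pj})$ to both sides gives \eqref{eq:identity}.
\end{proof}

\section{Proof for Section~\ref{sec:linear}}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
We have $\lambda\le Cn\eps$, and on $\cG$,
\[
|H|\le z^2/100,\qquad\norm V\le\sqrt\eps,\qquad\sum\norm{Y_{pj}}^2\le Cn .
\]
The definitions also give
\begin{equation}\label{eq:TH}
\lambda\ip aV=\sum\frac{u_{pj}}{1+u_{pj}}=T-H .
\end{equation}
Step~1 bounds the curvature term and proves (i). Step~2 constructs the weights for (ii), and Step~3 evaluates them.

\emph{Step 1.} We have $\psi(y)\ge y^2/4$ for $-1<y\le1$, and $\psi(y)\ge y/4$ for $y>1$. Consider any numbers $y_{pj}>-1$, and let $\Psi\triangleq\sum\psi(y_{pj})$. Apply the Cauchy--Schwarz inequality to the terms with $y_{pj}\le1$, and the bound $\norm{Y_{pj}}\le2\tau/\eps$ to the others. This gives
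\begin{equation}\label{eq:move}
\frac1n\sum|y_{pj}|\norm{Y_{pj}}\le\frac{\sqrt{4\Psi\cdot Cn}}n+\frac{8\tau\Psi}{n\eps}\le\frac C{\sqrt n}\Big(\sqrt\Psi+\frac\Psi z\Big).
\end{equation}

Let $w\in\cU(z)$ and $\overline Y\triangleq\sum Y_{pj}/n_p$. For $y_{pj}=n_pw_{pj}-1$ we have $\Psi=L(w)\le z^2/2$, so \eqref{eq:move} yields $\norm{v(w)-\overline Y}\le C\eps$. By \eqref{eq:ubound}, also $\norm{\overline Y-V}=\norm{\sum w^0_{pj}u_{pj}Y_{pj}}\le C\eps$. Hence $\norm{v(w)-V}\le C\eps$, and $\norm{v(w)}\le C\sqrt\eps\le1/(2B)$. By \eqref{eq:identity} and \eqref{eq:TH},
\[
D(w)\le\lambda\ip a{v(w)-V}-H\le Cz^2 .
\]
Now apply \eqref{eq:move} with $y_{pj}=w_{pj}/w^0_{pj}-1$, for which $\Psi=D(w)$. Since $w^0_{pj}\le4/(3n)$, we obtain $n\norm{v(w)-V}^2\le CD(w)$. Consequently,
\begin{equation}\label{eq:curv}
2B\lambda\norm{v(w)}^2\le C\eps n\norm V^2+C\eps D(w)\le C\xi+D(w).
\end{equation}
By \eqref{eq:identity}, $\lambda\ip a{v(w)}\ge T+D(w)$. Subtracting \eqref{eq:curv} proves (i).

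\emph{Step 2.} Let $V_p$ be the component of $V$ in $\cH_p$, and define
\[
b_p\triangleq\frac1{n_p}\sum_j\frac{u_{pj}}{1+u_{pj}}=\frac{\lambda\ip a{V_p}}{n_p},\qquad
\bar u_p\triangleq\frac1{n_p}\sum_ju_{pj},\qquad
S\triangleq\sum(u_{pj}-\bar u_p)^2 .
\]
Then $\sum_jw^0_{pj}=1-b_p$ and $|b_p|\le C\eps\norm V\le C\eps^{3/2}$. Since $\bar u_p-b_p=n_p^{-1}\sum_ju_{pj}^2/(1+u_{pj})\in[0,C\eps^2]$, we also have $|\bar u_p|\le C\eps^{3/2}$. For $|u|\le1/4$, $0\le h(u)=\int_0^us(1+s)^{-2}\,ds\le u^2$. Thus $\sum u_{pj}^2\ge z^2/2+H\ge0.49z^2$, and
\[
S=\sum u_{pj}^2-\sum\nolimits_pn_p\bar u_p^2\ge0.49z^2-C\eps z^2\ge z^2/3 .
\]

Let $H'\triangleq H+\sum_pn_pb_p(2b_p-\bar u_p)$. Then $|H'-H|\le Cn\eps^{5/2}\norm V\le C\eps z^2$. It follows that
\begin{equation}\label{eq:Hprime}
|H'|\le S/16,\qquad H'^2/S\le C\xi,\qquad\sum\nolimits_pn_pb_p^2\le Cn\eps^2\norm V^2\le C\xi .
\end{equation}
The number $\theta\triangleq(1-\sqrt{1-8H'/S})/4$ solves $\theta S=H'+2\theta^2S$ and satisfies $|\theta|\le2|H'|/S\le1/8$. Define
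\[
w_{pj}\triangleq w^0_{pj}+\frac{b_p+\theta(u_{pj}-\bar u_p)}{n_p},\qquad
y_{pj}\triangleq\frac{w_{pj}}{w^0_{pj}}-1=(1+u_{pj})\big(b_p+\theta(u_{pj}-\bar u_p)\big).
\]
We have $\sum_jw_{pj}=1$ and, for small $\eps$, $|y_{pj}|\le1/2$. Hence $w$ is a weight vector, and $n_pw_{pj}=(1+y_{pj})/(1+u_{pj})\le2$.

\emph{Step 3.} Let $\overline D\triangleq2\sum_pn_pb_p^2+2\theta^2S$. By \eqref{eq:Hprime}, $\overline D\le C\xi$. Since $\psi(y)\le y^2$ for $|y|\le1/2$ and $(1+u_{pj})^2\le2$, we have $D(w)\le\overline D$. By \eqref{eq:TH}, $\sum_pn_pb_p=T-H$. Together with the equation for $\theta$, this gives
\[
\sum y_{pj}=\sum\nolimits_pn_pb_p(1+\bar u_p)+\theta S=T+\overline D .
\]
Now \eqref{eq:identity} shows that $L(w)=z^2/2+D(w)-\overline D\le z^2/2$, so $w\in\cU(z)$. It also shows that $\lambda\ip a{v(w)}=T+\overline D$. Adding \eqref{eq:curv} proves (ii).
\end{proof}

\section{Proofs for Sections~\ref{sec:tail} and~\ref{sec:alg}}

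We first collect three tools. The first is the Berry--Esseen theorem. If independent centered real variables have total variance $s^2$ and their third absolute moments sum to $\gamma_3$, then the distribution function of their sum differs from that of $\Nor(0,s^2)$ by at most $\gamma_3/s^3$.

The second concerns the normal tail. With $\varphi$ the standard normal density, let
\[
M(s)\triangleq e^{s^2/2}\tail(s)=\int_0^\infty e^{-sx}\varphi(x)\,dx=\frac1s\int_0^\infty e^{-x}\varphi(x/s)\,dx .
\]
These formulas show that $M(s)$ decreases and $sM(s)$ increases in $s>0$. In particular,
\begin{equation}\label{eq:mills}
M(s)/M(z)\text{ lies between $1$ and }z/s,\qquad\text{and}\qquad e^{-z^2/2}/z\le C\tail(z)\ \text{ for }z\ge1/(2B).
\end{equation}

The third is a concentration bound, which we prove by the hyperbolic cosine method of \citet{Pin}.

\begin{lemma}\label{lem:conc}
For $A\ge1$ and $x_0>0$, there are $\omega_0,C_1>0$ with the following property. Let $\zeta_i$ be finitely many independent centered elements of a separable Hilbert space with $\norm{\zeta_i}\le2/z$ and $\sum_i\E\norm{\zeta_i}^2\le\omega\le\omega_0$. Then
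\[
\Pr\Big\{\Big\|\sum\nolimits_i\zeta_i\Big\|\ge x\Big\}\le C_1\omega e^{-Ax^2}\quad\text{for }x_0\le x\le z .
\]
\end{lemma}

\begin{proof}
Let $t\triangleq(A+2)x$ and $J(y)\triangleq\cosh(t\norm y)$. The Hessian of $J$ at $y$ has norm at most $t^2J(y)$, and $J(y+y')\le J(y)e^{t\norm{y'}}$. Since $t\norm{\zeta_i}\le2(A+2)$, Taylor's formula gives
\[
\E J(y+\zeta_i)\le J(y)\big(1+t^2e^{2(A+2)}\E\norm{\zeta_i}^2\big).
\]
By iteration, $\E J(\sum_i\zeta_i)\le\exp(C'\omega x^2)$ with $C'\triangleq(A+2)^2e^{2(A+2)}$. If $C'\omega\le1$, then $\E J(\sum_i\zeta_i)-1\le C'\omega x^2e^{x^2}\le C'\omega e^{2x^2}$. For $x\ge x_0$, $\cosh(tx)-1$ is at least a constant multiple of $e^{(A+2)x^2}$. Markov's inequality applied to $J-1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Let $\Xi\triangleq(H/z,\sqrt{\eps n}\,V)\in\mathbb{R}\oplus\cH$, so that $\xi=\norm\Xi^2$. Up to a constant vector, $\Xi$ is the sum of the independent terms
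\[
\zeta_{pj}\triangleq\big(h(u_{pj})/z,\ \sqrt{\eps n}\,w^0_{pj}Y_{pj}\big).
\]
The two components have norms at most $1/(16z)$ and $3\tau\sqrt\eps/z$, so $\norm{\zeta_{pj}}\le1/z$. Moreover,
\[
\sum\E\norm{\zeta_{pj}}^2\le z^{-2}\sum\E u_{pj}^4+C(\eps/n)\sum\E\norm{Y_{pj}}^2\le C\eps .
\]
The same bound holds under $\Q$, whose marginal densities are at most $5/4$. Thus, under either measure, Lemma~\ref{lem:conc} applies with $\omega=C\eps$ to any centered partial sum of the $\zeta_{pj}$.

\emph{Step 1: proof of \eqref{eq:bad}.} Since $|h(u)-u^2/2|\le C|u|^3$, Lemma~\ref{lem:tilt} gives $|\E H|\le C\eps z^2$. Also, $\norm{\E V}=\norm{\sum\E[w^0_{pj}u_{pj}Y_{pj}]}\le C\eps$. Hence $\norm{\E\Xi}\le C\sqrt\eps\,z\le z/200$. Lemma~\ref{lem:conc} with $x=z/200$ and $A=200^2$ gives $\Pr\{\xi>10^{-4}z^2\}\le C\eps e^{-z^2}$.

The variables $\eps^2\norm{Y_{pj}}^2/z$ are at most $1/z$, and their second moments sum to at most $Cn\eps^3/z^2=C\eps$. By Lemma~\ref{lem:conc} with $x=z$ and $A=1$, the second condition in $\cG$ fails with probability at most $C\eps e^{-z^2}$. Now \eqref{eq:bad} follows from \eqref{eq:mills}.

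\emph{Step 2: proof of \eqref{eq:main}.} By Lemma~\ref{lem:tilt}, $\E_\Q T=0$. We have $\E_\Q\log^2(1+u_{pj})=\E u_{pj}^2+O(\E|u_{pj}|^3)$ and $(\E_\Q\log(1+u_{pj}))^2\le C(\E u_{pj}^2)^2\le C\E|u_{pj}|^3$. Therefore $s^2\triangleq\Var_\Q T=(1+O(\eps))z^2$. The centered summands of $T$ have third absolute moments summing to at most $C\eps z^2$, so the Berry--Esseen error under $\Q$ is at most $C\eps/z$. The true law has density $e^{-T-z^2/2}$ with respect to $\Q$. Hence
\[
\Pr\{T>0\}=e^{-z^2/2}\int_0^\infty e^{-x}\,\Q\{0<T\le x\}\,dx=e^{-z^2/2}\big(M(s)+O(\eps/z)\big),
\]
and \eqref{eq:mills} gives \eqref{eq:main}.

\emph{Step 3: proof of \eqref{eq:strip}.} Since $\eps$ is small and $z\ge1/(2B)$, we have $n\ge2$. Split the observations into two groups, each containing at least a third of every sample. For $l\in\{1,2\}$, let $\Xi_l$ be the sum of $\zeta_{pj}-\E_\Q\zeta_{pj}$ over group $l$, and let $\xi_l\triangleq\min\{\norm{\Xi_l}^2,z^2\}$. Lemma~\ref{lem:tilt} gives $\E_\Q H=0$, and $\E_\Q V=\sum\E Y_{pj}/n_p=0$. So $\Xi=\Xi_1+\Xi_2$, and on $\cG$ we have $\xi\le4\max\{\xi_1,\xi_2\}$.

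Let $C_2\triangleq4C_0$. We have $\E_\Q\xi_l\le C\eps$. Lemma~\ref{lem:conc} gives $\Q\{\xi_l\ge y\}\le C\eps e^{-(C_2+1)y}$ for all $y\ge1$, the probability being zero for $y>z^2$. Integrating, we obtain
\begin{equation}\label{eq:ximom}
\E_\Q[\xi_le^{C_2\xi_l}]\le C\eps,\qquad\E_\Q e^{C_2\xi_l}\le C .
\end{equation}
The part of $T$ that comes from the other group is independent of group $l$ and has variance at least $s^2/3$ under $\Q$. By the Berry--Esseen theorem, it falls in any given interval of length $y$ with $\Q$-probability at most $C(y+\eps)/z$. Changing measure and conditioning on group $l$, we get
\[
\Pr\{|T|\le x+C_2\xi_l\}\le\frac{Ce^{-z^2/2}}z\,\E_\Q\big[e^{x+C_2\xi_l}(x+\xi_l+\eps)\big]\le C(x+\eps)e^x\,\tail(z),
\]
where the last step uses \eqref{eq:mills} and \eqref{eq:ximom}. Summing over $l$ proves \eqref{eq:strip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cramer}]
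By translation, assume $\mu=0$. Write $\delta\triangleq\delta_n(z)$, and call an observation \emph{large} if $\eps\norm{X_{pj}}>\tau$. Step~1 couples the data with a truncated array. Steps~2 and~3 prove the lower and upper bounds.

\emph{Step 1.} Generate the data as follows. Draw independent $\widetilde X_{pj}$ from the law of $X_{pj}$ conditioned on not being large. Independently, decide which observations are large and draw their values. Set $X_{pj}=\widetilde X_{pj}$ for all the others. Let $N$ be the number of large observations, and let
\[
K\triangleq\sum\nolimits_{\text{large}}\log(1+\eps\norm{X_{pj}}).
\]
On the event that $X_{pj}$ is large, $1+\eps\norm{X_{pj}}\le C\eps\norm{X_{pj}}$. Since $\sum\E[\eps^2\norm{X_{pj}}^2\mathbf 1\{\text{large}\}]\le B\delta$, independence gives, for every $A\ge0$,
\begin{equation}\label{eq:large}
\E N\le C\delta,\qquad\E e^{AN+2K}\le\exp(Ce^A\delta).
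\end{equation}

Let $Y_{pj}\triangleq\widetilde X_{pj}-\E\widetilde X_{pj}$ and $\widetilde\mu\triangleq\sum_p\E\widetilde X_{p1}$. An observation is large with probability at most $C\delta/n\le1/2$. Using $\E X_{p1}=0$ and $z\ge1/B$, we find
\begin{equation}\label{eq:shift}
\norm{\widetilde\mu}\le2\sum\nolimits_p\E[\norm{X_{p1}}\mathbf 1\{\text{large}\}]\le\frac{C\delta}{z\sqrt n},\qquad|\sigma^2-\sigma_n^2|\le C\delta .
\end{equation}
Also, $\eps\norm{Y_{pj}}\le2\tau$ and $\E\norm{Y_{pj}}^3\le8\E\norm{\widetilde X_{pj}}^3\le16B$. If $c$ is small, the array $(Y_{pj})$ therefore satisfies Assumption~\ref{as:array} with $z$ replaced by any $z'\in[z/2,z]$. It is independent of the positions and values of the large observations.

\emph{Step 2.} If $N=0$, then $\sum w_{pj}X_{pj}=v(w)+\widetilde\mu$ for every weight vector. By Proposition~\ref{prop:expansion}, \eqref{eq:sandwich} and \eqref{eq:shift}, there is a constant $C_3$ such that
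\begin{equation}\label{eq:rep}
|\lambda(\lo(z)-\eta)-T|\le C_0\xi+C_3\delta\quad\text{on }\{N=0\}\cap\cG .
\end{equation}
Independence and Proposition~\ref{prop:tail} with $x=C_3\delta$ now give
\[
\Pr\{\lo(z)>\eta\}\ge\Pr\{N=0\}\,\Pr\big(\cG\cap\{T>C_0\xi+C_3\delta\}\big)\ge\big(1-C(\eps+\delta)\big)\tail(z).
\]

\emph{Step 3.} By \eqref{eq:large}, Markov's inequality and \eqref{eq:mills},
\begin{equation}\label{eq:Kbig}
\Pr\{K>3z^2/8\}\le\frac{\E e^{2K}-1}{e^{3z^2/4}-1}\le C\delta\,\tail(z).
\end{equation}
Condition on the positions and values of the large observations, and suppose that $K\le3z^2/8$. Then $N\le K/\log(1+\tau)\le Cz^2$, and $z'\triangleq(z^2-2K)^{1/2}\in[z/2,z]$. Let $\lambda',T',\xi',\cG'$ be the quantities defined from $(Y_{pj})$ at radius $z'$.

On $\cG'$, let $w\in\cU(z')$ be given by Proposition~\ref{prop:expansion}(ii). Let $w^*_{pj}\triangleq w_{pj}/(1+\eps\norm{X_{pj}})$ for the large observations, and $w^*_{pj}\triangleq w_{pj}$ for the others. Since $w_{pj}\le2/n$, the totals $s_p\triangleq\sum_jw^*_{pj}$ lie in $[1-2N/n,1]\subset[1/2,1]$. The weight vector $\widehat w_{pj}\triangleq w^*_{pj}/s_p$ satisfies $L(\widehat w)\le L(w)+K\le z^2/2$, so $\widehat w\in\cU(z)$.

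For every observation, $w^*_{pj}\norm{X_{pj}}\le w_{pj}/\eps$ and $\norm{\widetilde X_{pj}}\le1/\eps$. Therefore
\[
\Big\|\sum w^*_{pj}X_{pj}-\sum w_{pj}\widetilde X_{pj}\Big\|\le\frac{4N}{n\eps},\qquad
\Big\|\sum(\widehat w_{pj}-w^*_{pj})X_{pj}\Big\|\le\frac{4mN}{n\eps}.
\]
Together with \eqref{eq:shift}, this gives
\[
\sum\widehat w_{pj}X_{pj}=v(w)+v',\qquad\norm{v'}\le\frac{C(N+\delta)}{z\sqrt n}\le C\eps\le\frac1{2B}.
\]
By \eqref{eq:sandwich} and Proposition~\ref{prop:expansion}, on $\cG'$ we have
\[
\lambda'(\lo(z)-\eta)\le T'+C_0\xi'+x,\qquad\text{where }x\triangleq C(N+\delta).
\]
Thus $\lo(z)>\eta$ requires that $\cG'$ fails, or that $T'>0$, or that $\cG'$ holds with $|T'|\le x+C_0\xi'$. By Proposition~\ref{prop:tail}, the conditional probability of this is at most
\[
\big(1+C\eps+C(x+\eps)e^x\big)\tail(z')\le(1+C\eps)e^{C(N+\delta)}\,\tail(z').
\]
By \eqref{eq:mills}, $\tail(z')\le(z/z')e^K\tail(z)\le2^Ne^K\tail(z)$, where we use that $z'=z$ if $N=0$. Taking expectations with \eqref{eq:large} and adding \eqref{eq:Kbig}, we obtain $\Pr\{\lo(z)>\eta\}\le(1+C(\eps+\delta))\tail(z)$. The claim for $\up(z)$ follows by replacing $g$ with $-g$.
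\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:width}]
We use the notation of the preceding proofs with $z=z_n$. The event in \eqref{eq:rep} has probability tending to one. The proof of Proposition~\ref{prop:tail} shows that $\E\xi\le C\eps z^2$. By Lemma~\ref{lem:tilt} and Chebyshev's inequality, $\sum u_{pj}^2=(1+o_p(1))z^2$, and also $\sum|u_{pj}|^3=o_p(z^2)$. Hence $T=\lambda\ip a{\overline Y}-(1+o_p(1))z^2$. Since $\E\norm{\overline Y}^2\le C/n$, \eqref{eq:sandwich} and \eqref{eq:shift} give $\lambda(\widehat\eta-\eta)=\lambda\ip a{\overline Y}+o_p(1)$. Combining these with \eqref{eq:rep}, we get $\widehat\eta-\lo(z)=(1+o_p(1))z^2/\lambda$. Finally, $z^2/\lambda\sim z\sigma_n/\sqrt n$ by Lemma~\ref{lem:tilt} and \eqref{eq:shift}. The upper limit is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multiple}]
For $x\in[\alpha/k,\alpha]$, define $z(x)$ by $2\tail(z(x))=x$. Then $z(x)\le z^*\triangleq\sqrt{2\log(k/\alpha)}$. All hypotheses of the theorem persist when $B$ is increased, so we may assume $z(\alpha)>1/B$. In each case, $z^*/\sqrt n\to0$. We claim that $\delta_n(z^*)\to0$ uniformly over $i\in I_0$. In case (a), this follows from \eqref{eq:delta}. In case (b), with $C$ depending also on $\nu$,
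\[
\delta_n(z^*)\le Cn\exp\Big\{-\tfrac12\big(\tau\sqrt n/(Bz^*)\big)^\nu\Big\}\le C/n
\]
for large $n$, provided that $c_1$ is small. In case (c), $\delta_n(z^*)=0$ for large $n$.

Fix $i\in I_0$, and let $\mathcal E(z)$ be the event that $\eta_i\notin[\lo_i(z),\up_i(z)]$. It is the disjoint union of the two events in Theorem~\ref{thm:cramer}. Since $\delta_n$ is nondecreasing, $\Pr(\mathcal E(z))=(1+o(1))2\tail(z)$ uniformly over $z\in[1/B,z^*]$ and $i\in I_0$. The intervals increase with $z$, so
\[
\mathcal E(z(x))\subset\{\pi_i\le x\}=\{r_i\ge z(x)\}\subset\mathcal E(z)\quad\text{for every }0<z<z(x).
\]
Letting $z$ increase to $z(x)$ proves \eqref{eq:goal}.
\end{proof}

\section{Proof for Section~\ref{sec:converse}}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Step~1 proves sufficiency in (i). Step~2 constructs unfavorable laws, and Step~3 checks when they belong to the model.

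\emph{Step 1.} Suppose that $z_n=o(n^{1/2-1/q})$. By Theorem~\ref{thm:cramer} and \eqref{eq:delta}, the test $\mathbf 1\{\lo(z_n)>0\}$ is calibrated on $\cP_q$. To verify \eqref{eq:evidence}, let $\theta\triangleq z_n/(2\sqrt n)$, which is at most $1/2$ for large $n$. In each pair $(X_{2l-1},X_{2l})$, give weight $(1+\theta)/n$ to the smaller value and $(1-\theta)/n$ to the larger. An unpaired observation receives weight $1/n$. Then $L(w)=-\lfloor n/2\rfloor\log(1-\theta^2)\le z_n^2/2$, so
\[
\lo(z_n)\le\overline X-\frac\theta n\sum\nolimits_{l\le n/2}|X_{2l}-X_{2l-1}| .
\]
For standard normal data, each summand has mean $2/\sqrt\pi>1$. By the Chernoff bound, the sum is below $n/4$ with probability at most $e^{-cn}=o(\tail(z_n))$. Outside this event, rejection implies $\sqrt n\,\overline X>z_n/8$. So \eqref{eq:evidence} holds with $\kappa=1/8$.

\emph{Step 2.} Let $(\phi_n)$ satisfy \eqref{eq:evidence} and $\E_0\phi_n\sim\tail(z_n)$. Fix $\gamma>0$. For $n>2\gamma$, define
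\[
\theta_n\triangleq\frac{2\gamma}{\kappa z_n\sqrt n},\qquad
x_n\triangleq\Big(\frac n\gamma-1\Big)\theta_n\le\frac{2\sqrt n}{\kappa z_n}.
\]
Let $F_{n,\gamma}$ be the mixture of $\Nor(\theta_n,1)$, with weight $1-\gamma/n$, and an atom at $-x_n$, with weight $\gamma/n$. This law has mean zero and variance at least $1/2$. With probability $(1-\gamma/n)^n$, all observations come from the normal component. The likelihood ratio of such a sample with respect to a standard normal sample is $\exp(n\theta_n\overline X-n\theta_n^2/2)$. On $\{\sqrt n\,\overline X\ge\kappa z_n\}$, this ratio is at least $\exp(2\gamma-n\theta_n^2/2)$. Since $n\theta_n^2\to0$,
\begin{equation}\label{eq:inflate}
\E_{F_{n,\gamma}}\phi_n\ge\Big(1-\frac\gamma n\Big)^ne^{2\gamma-n\theta_n^2/2}\,\E_0\big[\phi_n\mathbf 1\{\sqrt n\,\overline X\ge\kappa z_n\}\big]=(e^\gamma+o(1))\tail(z_n).
\end{equation}

\emph{Step 3.} The $q$th absolute moment of $F_{n,\gamma}$ is at most
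\[
\E|\Nor(0,1)|^q+o(1)+\gamma(2/\kappa)^q\big(n^{1/2-1/q}/z_n\big)^q .
\]
Suppose that $z_n/n^{1/2-1/q}$ is bounded away from zero along a subsequence. For a small fixed $\gamma$, we then have $F_{n,\gamma}\in\cP_q$ eventually along that subsequence. A calibrated sequence satisfies $\E_0\phi_n\sim\tail(z_n)$, because $\Nor(0,1)\in\cP_q$. If it is also evidence-based, then \eqref{eq:inflate} contradicts calibration. This completes (i).

If $z_n/n^{1/2-1/q}\to\infty$, then $F_{n,\gamma}\in\cP_q$ eventually for every fixed $\gamma$. By \eqref{eq:inflate}, $\sup_{F\in\cP_q}\E_F\phi_n/\tail(z_n)\to\infty$. Choose $F_n\in\cP_q$ along which the ratio diverges. Then $k_n\E_{F_n}\phi_n\to\infty$, so the probability $(1-\E_{F_n}\phi_n)^{k_n}$ of no false rejection tends to zero. This proves (ii).

Under the growth condition in (iii), $x_n^\nu=o(\log n)$. The atom therefore contributes $(\gamma/n)\exp\{(x_n/B)^\nu\}=o(1)$ to the exponential moment. The contribution of the normal component converges to its standard normal value, which is less than two. Hence $F_{n,\gamma}$ eventually belongs to the class for every fixed $\gamma$, and the argument for (ii) applies.
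\end{proof}

\end{document}
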